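# A short proof of the sharp kinetic Aleksandrov estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loher, Mooney and Mouhot proved an $L^p$ maximum principle for kinetic equations in non-divergence form with measurable coefficients. It holds for $p>2n+1$ when $A=A(t,v)$, and for $p>4$ when $n=1$ and $A=a(x,v)$. We prove both cases by one short argument. Apart from Itô calculus, it uses only the classical parabolic Aleksandrov estimate and Bernstein's inequality. No Harnack inequality or Hölder estimate, parabolic or kinetic, is needed.

## 1. Introduction

Let $A$ be a measurable symmetric matrix field with $\lambda I\le A\le\Lambda I$, where $0<\lambda\le\Lambda$, and set
$$\mathcal Lu=\partial_tu+v\cdot\nabla_xu-\operatorname{tr}(AD_v^2u),\qquad (t,x,v)\in\mathbb R^{1+2n}.$$
Fix any point $(t_0,x_0,v_0)$ and write $x'=x-x_0-(t-t_0)v_0$. The unit kinetic cylinder at this point and its kinetic boundary are
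$$Q=\{t_0-1<t<t_0,\ |x'|<1,\ |v-v_0|<1\},$$
$$\partial_kQ=\overline Q\cap\Big(\{t=t_0-1\}\cup\{|v-v_0|=1\}\cup\{|x'|=1,\ (v-v_0)\cdot x'\le0\}\Big).$$

**Theorem 1** ([LMM, Theorem 1.1]). *Assume that either*

*(i) $A=A(t,v)$ and $p>2n+1$, or*

*(ii) $n=1$, $A=a(x,v)$ and $p>4$.*

*If $u\in C(\overline Q)\cap C^{1,1,2}(Q)$ satisfies $\mathcal Lu\le f$ almost everywhere, and $f_+\in L^p(Q)$, then*
$$\sup_{\overline Q}u\le\sup_{\partial_kQ}u_++C\|f_+\|_{L^p(Q)}.$$
*The constant $C$ is constructive and depends only on $n,\lambda,\Lambda,p$.*

### Previous work

Theorem 1 is due to Loher, Mooney and Mouhot, who also show that neither threshold can be lowered uniformly in $\Lambda/\lambda$. For general $A(t,x,v)$, an Aleksandrov estimate is proved by Hao and Zhang [HZ] and in [L+], an exposition of a proof found by GPT-6 Astra. Their exponent tends to infinity with $\Lambda/\lambda$, so these results do not contain Theorem 1. We do not use them.

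To my knowledge, the proof in [LMM] is the only previous proof of Theorem 1. In case (i), it uses the Krylov–Safonov Harnack inequality to construct a common minorant for the velocity laws of two families of paths. This gives a Döblin contraction, which is iterated to obtain Fourier decay of the fundamental solution. Fourier inversion and interpolation with the parabolic Aleksandrov estimate finish that case.

Case (ii) is considerably longer. The Fourier argument is repeated on velocity intervals, and visits to these intervals are counted to obtain the theorem for $p=6$. That estimate yields kinetic Hölder continuity, and then a kinetic Harnack comparison. The comparison controls when the visits occur, and a second count gives $p>4$. These steps are outlined in [LMM, Section 6], with the detailed proofs deferred to a companion manuscript.

### What is new

Our contribution is the proof. In both cases $A$ is invariant under translations along a hyperplane $H$ of $(t,x)$-space. We use this through three observations.

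1. **Only sources constant along $H$ need a direct estimate** (Lemma 3). In case (ii) these sources are stationary, so it does not matter when the visits occur. The gambler's ruin formula then gives $p>4$ immediately. This removes the bootstrap through $p=6$, Hölder continuity and the kinetic Harnack comparison.

2. **The pigeonhole principle replaces the parabolic Harnack inequality** (Lemma 5). The crests of $N$ suitable translates of a wave are disjoint. One of them therefore has small measure, and the diffusion cannot stay on it.

3. **One contraction step suffices** (Proposition 6). We decompose the source into narrow frequency windows along $H$. The supremum $M$ of the potential of each piece satisfies $M\le(1-c)M+\text{(source term)}$, and the source terms form a geometric series. This removes the iteration, the kernel bounds and the interpolation.

From [LMM] we keep three ideas: Fourier analysis in the invariant directions, steering the velocity through tubes, and using position as time on small velocity intervals (see also [Z]). Lemma 4 is the standard support estimate, going back to [SV]. Combining it with an Aleksandrov estimate to hit a set of nearly full measure is the elementary first step of [KS], and is also used in [HZ]. Proposition 6 is in the spirit of frequency-localised maximum principles such as [WZ]. The separate theorem of [LMM] on spherical velocities is not treated here.

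## 2. Setting and classical tools

We may assume $p<\infty$, and we write $p'=p/(p-1)$ and $z=(t,x)$. Let $H\subset\mathbb R^{1+n}$ be a linear hyperplane with unit normal $\nu$. In Sections 2–5 the two cases mean:

- (i) $H=\{t=0\}$ and $p>2n+1$;
- (ii) $n=1$, $H$ is any line through the origin, and $p>4$.

In both cases
$$\theta:=2-\frac{4n+2}{p}>0.$$
Until Section 6, $A$ is Lipschitz on $\mathbb R^{1+2n}$ and $A(z+h,v)=A(z,v)$ for all $h\in H$. Constants depend only on $n,\lambda,\Lambda,p$ and on any indicated parameters. They never depend on $H$ or on the Lipschitz norm of $A$.

Let $P_s=(Z_s,V_s)$ be the diffusion
$$dZ_s=(1,V_s)\,ds,\qquad dV_s=\sqrt{2A(P_s)}\,dW_s.$$
Its generator is $\mathcal K=\partial_t+v\cdot\nabla_x+\operatorname{tr}(AD_v^2)$. A subscript on $\mathbb E$ or $\mathbb P$ indicates the starting point. By Itô's formula for the squared distance to the centre, the exit time $\sigma$ of $V$ from a ball of radius $r$ satisfies
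$$\mathbb E\sigma\le r^2/(2n\lambda).\tag{1}$$
Let $\tau_R$ be the exit time of $V$ from $B_R=\{|v|<R\}$, and define the potential
$$Gf(P)=\mathbb E_P\int_0^{\tau_1}f(P_s)\,ds.$$
By (1), $G$ is bounded in the supremum norm $\|\cdot\|_\infty$. Theorem 1 will follow from Itô's formula and the next estimate.

**Theorem 2.** *For every Borel $f\in L^p(\mathbb R^{1+2n})$, we have $\|Gf\|_\infty\le C\|f\|_p$.*

For a Schwartz function $\psi$ on $H$, write
$$\psi*f(z,v)=\int_H\psi(h)f(z-h,v)\,dh,\qquad \hat\psi(\zeta)=\int_He^{-i\zeta\cdot h}\psi(h)\,dh.$$
Since $A$ is invariant along $H$, the operator $G$ commutes with translations along $H$. Hence, for bounded Borel $f$,
$$G(\psi*f)=\psi*Gf.\tag{2}$$
This is our only use of the invariance of $A$.

We quote two classical results.

**Parabolic Aleksandrov estimate** (Krylov; [K1, §2.2], see also [K2, §4]). Let $dV_s=\sqrt{2a_s}\,dW_s$ in $\mathbb R^n$ and $dY_s=b_s\,ds$ in $\mathbb R$, where the symmetric matrix $a_s\ge0$ and the scalar $b_s\ge0$ are bounded and progressively measurable. Let $\sigma$ be a stopping time before which $V$ stays in a fixed ball of radius $r$. Then, for Borel $F\ge0$,
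$$\mathbb E\int_0^\sigma(b_s\det a_s)^{\frac1{n+1}}F(Y_s,V_s)\,ds\le C_n\,r^{\frac n{n+1}}\|F\|_{L^{n+1}(\mathbb R^{1+n})}.\tag{3}$$

**Bernstein's inequality** ([B, Chapter 11], applied on lines). If $g$ is bounded and continuous on $\mathbb R^n$, and $\hat g$ is supported in $\{|\zeta|\le\kappa\}$, then $g$ is Lipschitz with constant $\kappa\|g\|_\infty$.

## 3. Sources that are constant along $H$

**Lemma 3.** *For $R\ge1$, every starting point, and Borel $F\ge0$,*
$$\mathbb E\int_0^{\tau_R}F(\nu\cdot Z_s,V_s)\,ds\le C_R\|F\|_{L^p(\mathbb R^{1+n})}.\tag{4}$$
*Consequently,*
$$\mathbb E\int_0^{\tau_R}|\psi*f|(P_s)\,ds\le C_R\|\psi\|_{p'}\|f\|_p.\tag{5}$$

*Proof.* Put $F(y,v)=\|f(y\nu+\cdot,v)\|_{L^p(H)}$. Hölder's inequality gives $|\psi*f|(z,v)\le\|\psi\|_{p'}F(\nu\cdot z,v)$, so (4) implies (5).

To prove (4), we may assume $F$ is bounded. The process $Y=\nu\cdot Z$ satisfies $dY=b(V)\,ds$, where $b(v)=\nu\cdot(1,v)$. Let $\sigma$ be the exit time of $V$ from an open convex set which lies in a ball of radius $r$ and on which $|b|\ge\beta>0$. Before time $\sigma$, either $Y$ or $-Y$ is increasing. Apply (3) to $F^{p/(n+1)}$, and use Hölder's inequality and (1). This gives
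$$\mathbb E\int_0^\sigma F(Y_s,V_s)\,ds\le C\beta^{-\frac1p}\,r^{2-\frac{n+2}p}\|F\|_p.\tag{6}$$
In case (i) we have $|b|\equiv1$, and (4) follows.

In case (ii), write $b(v)=\nu_0+\nu_1v$, and let $v_*$ minimise $|b|$ on $[-R,R]$. We have $|b(v_*)|+2R|\nu_1|\ge|\nu_0|+R|\nu_1|\ge1$. Therefore
$$|b(v)|=|b(v_*)|+|\nu_1||v-v_*|\ge\frac{|v-v_*|}{2R}\qquad\text{for }|v|\le R.$$
Fix $0<r\le R/2$ and a sign, and set $I=v_*\pm[2r,4r]$ and $J=v_*\pm(r,5r)$. Let
$$M=\sup_P\ \mathbb E_P\int_0^{\tau_R}F(Y_s,V_s)\mathbf 1_I(V_s)\,ds,$$
which is finite by (1).

Run the process until $V$ leaves $J\cap(-R,R)$. By (6) with $\beta=r/(2R)$, this part contributes at most $C_Rr^{2-4/p}\|F\|_p$. At the exit time, either $\tau_R$ has been reached or $V$ is at distance at least $r$ from $I$.

In the latter case, $V$ reaches $I$ before time $\tau_R$ with conditional probability at most $1-r/(2R)$. Indeed, if $-R<v\le c-r$ and $c\le R$, the martingale $V$ started at $v$ reaches $c$ before $-R$ with probability $(v+R)/(c+R)\le1-r/(2R)$. The other side is symmetric.

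The strong Markov property now gives
$$M\le C_Rr^{2-\frac4p}\|F\|_p+\Big(1-\frac r{2R}\Big)M,\qquad\text{so}\qquad M\le 2RC_R\,r^{1-\frac4p}\|F\|_p.$$
For $r=2^{-k}R$, $k\ge1$, and both signs, the intervals $I$ cover $(-R,R)\setminus\{v_*\}$. The bounds are summable because $p>4$. Finally, $V$ spends zero time at $v_*$, by (3) with $b_s\equiv1$. ∎

## 4. The diffusion cannot stay on the crest of a wave

**Lemma 4.** *Let $0<\rho\le1$, and let $\gamma\in C^1([0,T];\mathbb R^n)$ satisfy $\gamma(0)=V_0$ and $|\gamma'|\le L$. There is $K=K(\rho,L)$ such that*
$$\mathbb P\big(|V_s-\gamma(s)|<\rho\text{ for all }s\le T\big)\ge e^{-KT}.$$

*Proof.* Put $U=V-\gamma$ and $q=\rho^2-|U|^2$. While $q>0$, the drift of $q^2$ is
$$8AU\cdot U+4q\,(U\cdot\gamma'-\operatorname{tr}A)\ \ge\ 8\lambda\rho^2-(8\lambda+4L+4n\Lambda)q\ \ge\ -Kq^2,$$
by Young's inequality. Thus $e^{Ks}q_s^2$, stopped at the first zero of $q$, is a bounded submartingale on $[0,T]$. It follows that $\rho^4\le e^{KT}\rho^4\,\mathbb P(q>0\text{ on }[0,T])$. ∎

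The next lemma concerns an arbitrary function that is close to a plane wave along $H$. It need not solve an equation or have any regularity in the other variables.

**Lemma 5.** *There are constants $\varepsilon,\delta\in(0,\frac12]$ and $R\ge1$ with the following property. Let $\xi\in H$ with $|\xi|=\varepsilon$. Let $w:\mathbb R^{1+2n}\to\mathbb C$ be Borel, with $|w|\le1$ and*
$$|w(z+h,v)-e^{i\xi\cdot h}w(z,v)|\le\varepsilon^2|h|\qquad\text{for all }z,v\text{ and all }h\in H.\tag{7}$$
*Then there is a deterministic time $s_*\le1/\varepsilon$ such that*
$$\mathbb P_0\big(s_*<\tau_R,\ |w(P_{s_*})-1|\ge\varepsilon\big)\ge\delta.$$

*Proof.* By Lemma 4 with a constant path, there is $c_0\in(0,1]$ such that $\mathbb P(\tau_1>1)\ge c_0$ whenever $|V_0|\le\frac12$. Let $C_1$ be the constant in (4) for $R=1$. Choose an integer $N\ge1$ with
$$C_1\big(4|B_1|/N\big)^{1/p}\le c_0/2,$$
and set $\varepsilon=1/(10N+2)$ and $R=15N+1$.

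*Step 1: choose a small crest.* Let $\bar z=(1,0)\in\mathbb R\times\mathbb R^n$. For $1\le k\le N$ put $h_k=\pm10k\,\xi/|\xi|$, with one common sign chosen so that the time components are nonnegative. Define
$$S_k=\big\{(y,v)\in[-2,2]\times B_1:\ |e^{i\xi\cdot h_k}w(\bar z+y\nu,v)-1|<4\varepsilon\big\}.$$
Two distinct phases $\xi\cdot h_k$ differ by at least $10\varepsilon$ and at most $1$. The points $e^{-i\xi\cdot h_k}$ are therefore more than $8\varepsilon$ apart, and the sets $S_k$ are disjoint. Fix $k$ with $|S_k|\le4|B_1|/N$, and put $z_k=\bar z+h_k$.

Suppose $|z-z_k|\le2$ and $|v|<1$. Write $z=\bar z+y\nu+h$ with $h\in H$. Then $|y|\le2$, $|h-h_k|\le2$ and $|h|\le1/\varepsilon$. By (7),
$$|w(z,v)-e^{i\xi\cdot h_k}w(\bar z+y\nu,v)|\le\varepsilon^2|h|+\varepsilon|h-h_k|\le3\varepsilon.$$
For such $(z,v)$ we conclude that
$$|w(z,v)-1|\ge\varepsilon\quad\text{unless}\quad(\nu\cdot(z-\bar z),v)\in S_k.\tag{8}$$

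*Step 2: start near $z_k$.* Suppose $|Z_0-z_k|\le\frac12$ and $|V_0|\le\frac12$. Before time $1\wedge\tau_1$ we have $|Z_s-z_k|\le\frac12+\sqrt2<2$. By (8), and by (4) applied to a translate of $\mathbf 1_{S_k}$,
$$\mathbb E\int_0^{1\wedge\tau_1}\mathbf 1_{\{|w(P_s)-1|\ge\varepsilon\}}\,ds\ \ge\ c_0-C_1|S_k|^{1/p}\ \ge\ c_0/2.\tag{9}$$

*Step 3: travel from the origin to $z_k$.* Write $z_k=(T,\bar x)$, so that $1\le T\le10N+1$ and $|\bar x|\le10N$. On $[0,T]$, the path $\gamma(s)=6s(T-s)T^{-3}\bar x$ satisfies
$$\gamma(0)=\gamma(T)=0,\qquad\int_0^T\gamma\,ds=\bar x,\qquad|\gamma|\le15N,\qquad|\gamma'|\le60N.$$
By Lemma 4, with probability at least a constant $c_1\in(0,1]$, we have $|V-\gamma|<\varepsilon/2$ on $[0,T]$. On this event $\tau_R>T$, $|V_T|\le\frac12$ and $|Z_T-z_k|\le T\varepsilon/2\le\frac12$. The Markov property at time $T$ and (9) give
$$\int_T^{T+1}\mathbb P_0\big(s<\tau_R,\ |w(P_s)-1|\ge\varepsilon\big)\,ds\ge c_0c_1/2=:\delta.$$
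Since $T+1\le1/\varepsilon$, some $s_*\in[T,T+1]$ has the required property. ∎

## 5. Proof of Theorem 2

Fix $\varepsilon,\delta,R$ as in Lemma 5.

**Proposition 6.** *Let $\xi\in H$ with $|\xi|\ge1$. Let $\psi$ be a Schwartz function on $H$ with $\hat\psi$ supported in $\{|\zeta-\xi|\le\varepsilon|\xi|\}$. Then, for $f\in C_c(\mathbb R^{1+2n})$,*
$$\|G(\psi*f)\|_\infty\le C\,|\xi|^{-\frac\theta3-\frac np}\,\|\psi\|_{p'}\|f\|_p.$$

*Proof.* Put $g=\psi*f$, $U=Gg$ and $M=\|U\|_\infty<\infty$. We may assume $M>0$. By (2), the function $h\mapsto e^{-i\xi\cdot h}U(z+h,v)$ on $H$ is continuous, and its Fourier transform is supported in $\{|\zeta|\le\varepsilon|\xi|\}$. Bernstein's inequality gives
$$|U(z+h,v)-e^{i\xi\cdot h}U(z,v)|\le\varepsilon|\xi||h|M\qquad(h\in H).\tag{10}$$
Since $U=0$ where $|v|\ge1$, it suffices to estimate $U$ at a point $P=(z_1,v_1)$ with $|v_1|<1$.

*Step 1: rescale the frequency to $\varepsilon$.* For $0<r\le1$ define
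$$D(t,x)=(r^2t,\ r^2tv_1+r^3x),\qquad\Phi(z,v)=(z_1+Dz,\ v_1+rv).$$
The Jacobian of $\Phi$ is $r^{4n+2}$. If $P_s$ starts at $P$, then $\tilde P_s=\Phi^{-1}(P_{r^2s})$ is the diffusion with coefficient $A\circ\Phi$, started at the origin. This coefficient has the same ellipticity bounds and is invariant along $\tilde H=D^{-1}H$. In case (i) we have $\tilde H=H$, so in both cases Lemmas 3 and 5 apply to $\tilde P$ and $\tilde H$.

The map $D^{-1}(t,x)=(r^{-2}t,\ r^{-3}(x-tv_1))$ multiplies all lengths in $H$ by a single factor $m(r)$. In case (i) this factor is $r^{-3}$. In case (ii) the assertion holds because $H$ is a line. The function $m$ is continuous, tends to infinity as $r\to0$, and satisfies $m(r)\le2r^{-3}$. Since $m(1)\le2\le|\xi|/\varepsilon$, we can fix $r\in(0,1]$ with
$$m:=m(r)=|\xi|/\varepsilon,\qquad\text{and then}\qquad r^3\le2/m\le|\xi|^{-1}.\tag{11}$$

Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\omega U(P)=|U(P)|$, and set $w=\omega M^{-1}U\circ\Phi$. For $h\in\tilde H$ we have $|Dh|=\varepsilon|h|/|\xi|$. Hence $\xi\cdot Dh=\tilde\xi\cdot h$ for a vector $\tilde\xi\in\tilde H$ of length $\varepsilon$. By (10), $w$ satisfies (7) on $\tilde H$ with frequency $\tilde\xi$.

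*Step 2: absorb.* Take $s_*$ from Lemma 5, and put $\tilde\sigma=s_*\wedge\tilde\tau_R$ and $\sigma=r^2\tilde\sigma$. The strong Markov property gives
$$U(P)=\mathbb E\big[U(P_\sigma)\mathbf 1_{\{\sigma<\tau_1\}}\big]+\mathbb E\int_0^{\sigma\wedge\tau_1}g(P_s)\,ds.$$
Multiply by $\omega$ and take real parts:
$$|U(P)|\le M\,\mathbb E\big(\operatorname{Re}w(\tilde P_{\tilde\sigma})\big)_++r^2\,\mathbb E\int_0^{\tilde\tau_R}|g\circ\Phi|(\tilde P_s)\,ds.$$
Since $|w|\le1$, we have $\operatorname{Re}w\le1-\frac12|w-1|^2$. By Lemma 5, the first term is at most $(1-\delta\varepsilon^2/2)M$.

For the second term, note that $g\circ\Phi=\tilde\psi*(f\circ\Phi)$, where the convolution is along $\tilde H$ and $\tilde\psi=m^{-n}\psi\circ D$. Moreover,
$$\|\tilde\psi\|_{p'}=m^{-n/p}\|\psi\|_{p'},\qquad r^2\|f\circ\Phi\|_p=r^\theta\|f\|_p.$$
Using (5) and (11), we obtain
$$|U(P)|\le(1-\delta\varepsilon^2/2)M+C_R\,|\xi|^{-\frac\theta3-\frac np}\|\psi\|_{p'}\|f\|_p.$$
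Take the supremum over $P$ and absorb the first term. ∎

*Proof of Theorem 2.* Identify $H$ isometrically with $\mathbb R^n$. Choose $\phi$ with $\hat\phi\in C_c^\infty(B_2)$ and $\hat\phi=1$ on $B_1$, and put $\phi_j=2^{jn}\phi(2^j\,\cdot)$. The Fourier transform of $\phi_1-\phi_0$ is supported in $\{1\le|\zeta|\le4\}$. Using a smooth partition of unity that depends only on $n$ and $\varepsilon$, write $\phi_1-\phi_0$ as a finite sum $\sum_l\psi^l$, where $\widehat{\psi^l}$ is supported within distance $\varepsilon$ of a point $\xi_l$ of this annulus.

The function $\psi^l_j=2^{jn}\psi^l(2^j\,\cdot)$ satisfies the hypothesis of Proposition 6 with $\xi=2^j\xi_l$, and $\|\psi_j^l\|_{p'}=2^{jn/p}\|\psi^l\|_{p'}$. Also $\phi_{j+1}-\phi_j=\sum_l\psi_j^l$.

For $f\in C_c$, we have $\phi_j*f\to f$ uniformly. Applying (5) to $\phi*f$ and Proposition 6 to the other pieces gives
$$\|Gf\|_\infty\le\|G(\phi*f)\|_\infty+\sum_{j\ge0}\sum_l\|G(\psi^l_j*f)\|_\infty\le C\Big(1+\sum_{j\ge0}2^{-j\theta/3}\Big)\|f\|_p.$$
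The series converges because $\theta>0$.

For each $P$, the functional $f\mapsto Gf(P)$ is integration against a finite measure. By duality, this measure has a density with $L^{p'}$ norm at most $C$. The estimate therefore extends to all Borel $f\in L^p$. ∎

## 6. Proof of Theorem 1

Compose $u$, $f$ and $A$ with the measure-preserving map
$$(t,x,v)\mapsto(t_0-t,\ x_0-x-tv_0,\ v_0+v),$$
and keep their names. The differential inequality becomes $\mathcal Ku\ge-f$. The sets $Q$ and $\partial_kQ$ become $\mathcal C_1$ and $\Gamma_1$, where
$$\mathcal C_\rho=(0,\rho^2)\times B_{\rho^3}\times B_\rho,$$
$$\Gamma_\rho=\overline{\mathcal C_\rho}\cap\Big(\{t=\rho^2\}\cup\{|v|=\rho\}\cup\{|x|=\rho^3,\ x\cdot v\ge0\}\Big).$$
The new coefficient is invariant along $H=\{t=0\}$ in case (i), and along $H=\mathbb R(1,-v_0)$ in case (ii). If it is given only on the cylinder, extend it as a function of $(\nu\cdot z,v)$ by $\lambda I$.

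Let $A_k$ be mollifications of $A$. They are Lipschitz, have the same invariance and ellipticity bounds, and converge to $A$ almost everywhere. Denote the corresponding operators by $\mathcal K_k$ and $G_k$.

Fix $P\in\mathcal C_1$, with time coordinate $t_P>0$, and take $\rho<1$ with $P\in\mathcal C_\rho$. The set $E=\overline{\mathcal C_\rho}\cap\{t\ge t_P\}$ is a compact subset of $\mathcal C_1$. Put $g_k=\mathbf 1_E(-\mathcal K_ku)_+$. Almost everywhere on $E$,
$$g_k\le f_++|A_k-A|\,|D_v^2u|.$$
Since $D_v^2u$ is bounded on $E$, dominated convergence gives $\limsup_k\|g_k\|_p\le\|f_+\|_{L^p(\mathcal C_1)}$.

Start the diffusion with coefficient $A_k$ at $P$, and let $\sigma\le\tau_1\wedge1$ be its exit time from $\mathcal C_\rho$. It stays in $E$ until time $\sigma$. It exits through $\Gamma_\rho$, because at an exit through $|x|=\rho^3$ the derivative $2x\cdot v$ of $|x|^2$ along the path is nonnegative. Itô's formula applies to $u\in C^{1,1,2}$, since $Z$ has $C^1$ paths. Together with Theorem 2 it gives
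$$u(P)=\mathbb E\,u(P_\sigma)-\mathbb E\int_0^\sigma\mathcal K_ku(P_s)\,ds\le\sup_{\Gamma_\rho}u_++G_kg_k(P)\le\sup_{\Gamma_\rho}u_++C\|g_k\|_p.$$

Let $k\to\infty$, and then $\rho\uparrow1$. The set $\Gamma_\rho$ is the image of $\Gamma_1$ under $(t,x,v)\mapsto(\rho^2t,\rho^3x,\rho v)$, so $\sup_{\Gamma_\rho}u_+\to\sup_{\Gamma_1}u_+$ by uniform continuity. This proves the estimate in $\mathcal C_1$, and by continuity on its closure.

The constant does not depend on $H$, and hence not on the base point $(t_0,x_0,v_0)$. It is computable from the dimensional constant in (3) through the explicit choices above. ∎
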